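\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{Higher differences of the numbers of ordinary and self-conjugate cores\\ and the conjectures of Hanusa and Nath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the numbers $c_t(n)$ and $sc_t(n)$ of ordinary and self-conjugate $t$-core partitions of $n$ as functions of $t$, fixing the parity of $t$ in the self-conjugate case. For every $k$ and all large $n$, we prove that their $k$th differences change sign exactly $k-1$ times, once boundedly many terms at the two ends are removed, and we locate the sign changes. The cases $k=1,2$ give the odd monotonicity conjecture of Hanusa and Nath, with a corrected endpoint, and the unimodality they predicted, for all large $n$. We also settle their even monotonicity conjecture for every $n$: its only exception is the equality $sc_{10}(40)=sc_{12}(40)$.
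\end{abstract}

\begin{keyword}
core partition, self-conjugate partition, monotonicity, unimodality, saddle point method
\end{keyword}

\end{frontmatter}

\section{Introduction}

A partition $\la=(\la_1,\la_2,\dots)$ is identified with its Young diagram, and the column lengths $\la_j'$ of the diagram form the {\it conjugate} partition $\la'$. The box $(i,j)$ has {\it hook length} $\la_i+\la_j'-i-j+1$. When $t$ divides no hook length, $\la$ is a {\it $t$-core}. For prime $t$, the $t$-cores of $n$ label the $t$-blocks of defect zero of the symmetric group $S_n$. Put $E(q)=\prod_{n\geq1}(1-q^n)$. The number $c_t(n)$ of $t$-cores of $n$ satisfies (see \cite{JK})
\begin{equation}\label{eq:c}
\sum_{n\geq0}c_t(n)q^n=\frac{E(q^t)^t}{E(q)}.
\end{equation}
Stanton \cite{Stanton} conjectured that $c_{t+1}(n)\geq c_t(n)$ for $4\leq t\neq n-1$. After partial results, including those of Anderson \cite{Anderson} and of Kim and Rouse \cite{KR}, the conjecture was proved by Tyler \cite{Tyler}.

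The {\it self-conjugate} partitions, those with $\la=\la'$, label the irreducible characters of $S_n$ that split on the alternating group $A_n$. Write $sc_t(n)$ for the number of self-conjugate $t$-cores of $n$. With $\chi(q)=\prod_{n\geq1}(1+q^{2n-1})$, we have from \cite{GKS}
\begin{equation}\label{eq:sc}
\sum_{n\geq0}sc_t(n)q^n=\begin{cases}\chi(q)E(q^{2t})^{t/2}&\text{for even }t,\\ \chi(q)E(q^{2t})^{(t-1)/2}/\chi(q^t)&\text{for odd }t.\end{cases}
\end{equation}
Hanusa and Nath \cite{HN} proposed two analogues of Stanton's conjecture, the {\it even} and the {\it odd monotonicity conjecture}:
\begin{align}
sc_{t+2}(n)&>sc_t(n)\qquad\text{for $n\geq20$ and even $t$ with }6\leq t\leq2\lfloor n/4\rfloor-4,\label{eq:HNeven}\\
sc_{t+2}(n)&>sc_t(n)\qquad\text{for $n\geq56$ and odd $t$ with }9\leq t\leq n-17.\label{eq:HNodd}
\end{align}
They treated the ranges $t>n/4$ and $t>n/3$, respectively. Alpoge \cite{Alpoge} proved both inequalities when $t$ is fixed and $n$ is large in terms of $t$. In the last section of \cite{HN}, Hanusa and Nath go beyond monotonicity and predict that the increments $c_{t+1}(n)-c_t(n)$ are unimodal in $t$, and likewise the increments $sc_{t+2}(n)-sc_t(n)$ for each parity of $t$.

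Monotonicity and unimodality are statements about the signs of first and second differences. Our main result determines the signs of the differences of every order. We treat three families together, always with $t\geq2$.
\begin{center}
\begin{tabular}{c|l|cccc}
family & $a_t(n)$ & $d$ & $\kappa$ & $\ep$ & $g(t)$\\ \hline
I & $c_t(n)$ & $1$ & $1$ & $0$ & $t-1$\\
II & $sc_t(n)$, $t$ even & $2$ & $2$ & $0$ & $t/2$\\
III & $sc_t(n)$, $t$ odd & $2$ & $1$ & $1$ & $(t-1)/2$
\end{tabular}
\end{center}
In each family, let $\Delta a_t(n)=a_{t+d}(n)-a_t(n)$. This vanishes for $\kappa t>n$. We also need the Touchard polynomials
$$T_k(x)=\sum_{j=1}^kS(k,j)x^j=x(x+\xi_1)\cdots(x+\xi_{k-1}),\qquad \xi_1>\dots>\xi_{k-1}>0,$$
where $S(k,j)$ counts the partitions of a $k$-set into $j$ blocks. Since $T_{k+1}=xe^{-x}(e^xT_k)'$, Rolle's theorem shows that the zeros of $T_k$ are real and simple, and that $T_k$ and $T_{k+1}$ share only the zero $0$ (see \cite{Harper}).

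\begin{thm}\label{thm:main}
Fix $k\geq1$ and one of the three families. There are constants $m_0$ and $n_0$ with the following property. For every $n\geq n_0$ there are real numbers $\tau_1<\dots<\tau_{k-1}$ such that
$$\sgn\Delta^ka_t(n)=\sgn\prod_{i=1}^{k-1}(\tau_i-t)$$
for all $t$ in the family with $g(t)+k\geq5$ and $\kappa t\leq n-m_0$. Moreover, with $N=\sqrt{6n}/\pi$,
$$\tau_i=N\big(\log N+\log\log N-\log(d\xi_i)+o(1)\big)\qquad\text{as }n\to\infty.$$
\end{thm}

For $k=1$ in family I this is a consequence of Tyler's theorem. For $k=1$ in family III it leads to the next result, in which the threshold for $n$ is independent of $t$.

\begin{cor}\label{cor:odd}
For all sufficiently large $n$, we have $sc_{t+2}(n)>sc_t(n)$ for every odd $t$ with $9\leq t\leq n-17$ and $t\neq n-18$. For odd $t=n-18$, the two numbers are equal.
\end{cor}

So the value $t=n-18$ has to be removed from \eqref{eq:HNodd}, and after that the conjecture has at most finitely many exceptions $(t,n)$. We also obtain, for large $n$, the monotonicity of block numbers proposed in \cite[Conjecture 4.1]{HN}. Alpoge \cite{Alpoge} had proved it for a fixed pair of primes.

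\begin{cor}\label{cor:blocks}
For all sufficiently large $n$, the number of $p$-blocks of defect zero of $A_n$ is a strictly increasing function of the prime $p$ in the range $11\leq p\leq n-17$.
\end{cor}

The case $k=2$ gives unimodality in all three families.

\begin{cor}\label{cor:unimodal}
There is a constant $m_0$ such that, for all sufficiently large $n$, the following sequences are unimodal in $t$, with peak at $t=N(\log N+\log\log N-\log d+o(1))$:
\begin{enumerate}
\item[\rm(a)] $c_{t+1}(n)-c_t(n)$ for $4\leq t\leq n-7$;
\item[\rm(b)] $sc_{t+2}(n)-sc_t(n)$ for even $t$ with $6\leq t\leq(n-17)/2$;
\item[\rm(c)] $sc_{t+2}(n)-sc_t(n)$ for odd $t$ with $7\leq t\leq n-m_0$.
\end{enumerate}
The upper limits in {\rm(a)} and {\rm(b)} cannot be replaced by $n-6$ and $(n-16)/2$.
\end{cor}

For even moduli, the bijection of Cho, Huh, and Sohn \cite{CHS} expresses $sc_{2t}(n)$ as a sum of values of $c_t$. This lets us settle \eqref{eq:HNeven} for every $n$.

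\begin{thm}\label{thm:even}
Let $t\geq3$ and $n\geq4t+8$. Then $sc_{2t+2}(n)>sc_{2t}(n)$, except that $sc_{12}(40)=sc_{10}(40)=16$.
\end{thm}

The constant $n_0$ in Theorem \ref{thm:main} is effective, but we have not computed it. In particular, we do not prove \eqref{eq:HNodd} down to $n=56$. Theorem \ref{thm:even} uses Tyler's theorem and a computation for $n\leq10000$ reported in \cite{HN}.

The use of a saddle point depending on both $t$ and $n$ is taken from Tyler \cite{Tyler}, who proved Proposition \ref{prop:saddle}(a) for family I. He bounds the integrand away from the saddle point by modular transformations. We use instead the lattice description of cores in \cite{GKS}, with differencing and a mean value estimate as in the classical circle method, because this covers all three families at once. The Touchard polynomials arise from differentiating $\exp(-(t/d)e^{-t/N})$, which approximates the proportion of $t$-cores near the sign changes. For ordinary cores in that range, see \cite{PS,Tyler}.

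Section \ref{sec:pre} contains the analytic estimates, including an asymptotic formula for $sc_t(n)$ that is uniform in $t$ and $n$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The corollaries and Theorem \ref{thm:even} are proved in Section \ref{sec:HN}.

\section{Preliminaries}\label{sec:pre}

We fix $k$ and one family. Implied constants may depend on $k$ and on the order of a derivative or difference, and $c$ denotes a positive constant that may change from line to line. Sequences vanish at negative arguments. Throughout,
$$z=y+i\theta\quad(y>0,\ |\theta|\leq\pi),\qquad u=ty,\qquad s=\min(t,1/y).$$

\subsection{Generating functions with a real parameter}

Let $F_t(z)=\sum_na_t(n)e^{-nz}$. For $\operatorname{Re}w>0$, put
$$\ell(w)=-\log E(e^{-w})=\sum_{m\geq1}\frac1{m(e^{mw}-1)},\qquad\beta(w)=\ell(w)-\frac52\ell(2w)+\ell(4w).$$
Let $\alpha(z)=\ell(z)$ in family I, and $\alpha(z)=\ell(z)-2\ell(2z)+\ell(4z)$ in families II and III. Since $\chi(q)=E(q^2)^2/(E(q)E(q^4))$, equations \eqref{eq:c} and \eqref{eq:sc} say that $F_t=e^{L_t}$, where
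\begin{equation}\label{eq:Lambda}
L_t(z)=\alpha(z)-\Lambda_t(z),\qquad\Lambda_t(z)=\frac td\,\ell(dtz)+\ep\beta(tz).
\end{equation}
We use \eqref{eq:Lambda} to define $L_t$ and $F_t$ for all real $t>0$. In terms of $R(w)=\pi^2/(6w)-\ell(w)$, it reads
\begin{equation}\label{eq:R}
L_t(z)=\frac tdR(dtz)+\rho_t(z),
\end{equation}
where $\rho_t(z)$ is a linear combination, with constant coefficients, of $R(bz)$ and $R(btz)$ for $b=1,2,4$. Finally, let $H(w)=(wR(w))'=-(w\ell(w))'$.

\begin{lem}\label{lem:R}
In the sector $|\arg w|\leq\pi/4$, we have $w^jR^{(j)}(w)\ll\min(1,1/|w|)$ for $j\geq1$, and hence $wH'(w)\ll1$. For real $w>0$,
$$-wR'(w)\asymp w^2R''(w)\asymp\min(1,1/w)\qquad\text{and}\qquad H(w)>0.$$
Also, $H(w)\to\infty$ as $w\to0^+$.
\end{lem}

\begin{proof}
As $w\to\infty$ in the sector, $\ell$ and its derivatives decay exponentially. The transformation law of the Dedekind eta function gives
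$$R(w)=\frac12\log\frac{2\pi}w+\frac w{24}-\ell\left(\frac{4\pi^2}w\right).$$
These two facts prove the estimates near $0$ and near $\infty$, as well as the limit of $H$. By continuity, it remains to show that $R'<0$, $R''>0$, and $H>0$ on the positive axis.

We have $R(w)=\sum_mf(mw)/m$ with $f(x)=1/x-1/(e^x-1)$, and
$$4f'(2x)=\frac1{\sinh^2x}-\frac1{x^2}<0,\qquad4f''(2x)=\frac1{x^3}-\frac{\cosh x}{\sinh^3x}>0.$$
The last inequality follows by comparing the Taylor coefficients of $\sinh^3x$ and $x^3\cosh x$. Finally, each summand of $w\ell(w)$ has negative derivative, so $H>0$.
\end{proof}

By the lemma, $z^j\rho_t^{(j)}(z)\ll1$ in the sector for $j\geq1$. Hence \eqref{eq:R} gives a constant $s_0$ such that, for $s\geq s_0$,
\begin{equation}\label{eq:cumulants}
-yL_t'(y)\asymp y^2L_t''(y)\asymp s,\qquad y^jL_t^{(j)}(z)\ll s\quad(j\geq1,\ |\theta|\leq y).
\end{equation}

\subsection{An estimate away from the real axis}

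\begin{lem}\label{lem:minor}
Let $t$ belong to the family, and let $s\geq40$ and $0<\delta\leq1$. Then
$$\int_{\delta y\leq|\theta|\leq\pi}|F_t(z)|\,d\theta\ll ys^{3/2}e^{-cs\delta^2}F_t(y).$$
\end{lem}

\begin{proof}
For $0\leq j<t$, let
$$Q_j(x)=\frac{tx(x-1)}2+\left(j+\frac12\right)x,\qquad\vartheta_j(z,\omega)=\sum_{x\in\mathbb Z}e^{i\omega x-dzQ_j(x)}.$$
Jacobi's triple product identity gives
\begin{equation}\label{eq:theta}
\prod_{j=0}^{t-1}\vartheta_j(z,\omega)=F_t(z)\sum_{x\in\mathbb Z}e^{i\omega x-zx^2/2}\quad\text{if }d=1,\qquad\prod_{j=0}^{g(t)-1}\vartheta_j(z,0)=F_t(z)\quad\text{if }d=2.
\end{equation}
When $d=2$ we always take $\omega=0$. Put $G_j=\vartheta_j(z,\omega)/\vartheta_j(y,0)$. Integrating the first identity over $\omega$ and using $\sum_xe^{-yx^2/2}\ll y^{-1/2}$, we obtain
\begin{equation}\label{eq:ratio}
\frac{|F_t(z)|}{F_t(y)}\ll y^{-1/2}\int_{-\pi}^{\pi}\prod_{j<t}|G_j|\,d\omega\quad\text{if }d=1,\qquad\frac{|F_t(z)|}{F_t(y)}=\prod_{j<g(t)}|G_j|\quad\text{if }d=2.
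\end{equation}

We first prove that
\begin{equation}\label{eq:loss}
\sum_{j=0}^{t-1}(1-|G_j|)\gg s\min(1,\theta^2/y^2).
\end{equation}
Let $X_j$ be a random integer with $\mathbb P(X_j=x)$ proportional to $e^{-dyQ_j(x)}$, and let $f_j(x)=\omega x-d\theta Q_j(x)$. Then $G_j=\mathbb Ee^{if_j(X_j)}$. Write $G_j=|G_j|e^{i\phi_j}$, and let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$. We have
\begin{equation}\label{eq:phase}
1-|G_j|=\mathbb E\big(1-\cos(f_j(X_j)-\phi_j)\big)\gg\mathbb E\|f_j(X_j)-\phi_j\|^2.
\end{equation}
Note that $f_j(x+1)-f_j(x)=\gamma(tx+j)$, where $\gamma(r)=\omega-d\theta(r+\frac12)$. For every integer $K\geq2$,
\begin{equation}\label{eq:linear}
\sum_{r=0}^{K-1}\|\gamma(r)\|^2\gg K\min(1,K^2\theta^2).
\end{equation}
To see this, compare the terms $r$ and $r+h$, where $h$ is the largest integer with $h\leq K/2$ and $h\|d\theta\|\leq\pi$. The sum is then $\gg K\|hd\theta\|^2\gg K\min(1,K^2\|d\theta\|^2)$. This proves \eqref{eq:linear} unless $d=2$ and $\pi-|\theta|<1/(2K)$. In that case $\|\gamma(r)\|=\|(2r+1)\theta\|\geq\pi-1$ for every $r$ in the sum.

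\begin{enumerate}
\item[]\textbf{Case 1)} Let $u\geq1$, and take $K=\lfloor1/y\rfloor\leq t$. Since $Q_j(x)\geq t|x|(|x|-1)/2$, we have $\vartheta_j(y,0)\ll1$. So for $j<K$, each of the events $X_j=0$ and $X_j=1$ has probability $\gg1$. Then \eqref{eq:phase} gives $1-|G_j|\gg\|\gamma(j)\|^2$, and \eqref{eq:loss} follows from \eqref{eq:linear}.

\item[]\textbf{Case 2)} Let $u<1$, and take $D=\lceil u^{-1/2}\rceil$. Since $|Q_j(x)-tx^2/2|\leq t|x|/2$,
\begin{equation}\label{eq:gauss}
\mathbb P(X_j=x)\gg D^{-1}\quad(|x|\leq3D),\qquad\mathbb P(X_j=x)\ll D^{-1}e^{-ux^2/4}\quad(x\in\mathbb Z).
\end{equation}
Thus $1-|G_j|\gg D^{-1}\sum_{0\leq x<D}\|\gamma(tx+j)\|^2$. If $t|\theta|\geq1$, we sum over $j$ and apply \eqref{eq:linear} with $K=tD$ to get \eqref{eq:loss}.

Suppose that $t|\theta|<1$. For integers $1\leq a,b\leq D$,
$$f_j(x+a+b)-f_j(x+a)-f_j(x+b)+f_j(x)=-dt\theta ab.$$
Averaging over $0\leq x<D$ and using \eqref{eq:phase}, we find $1-|G_j|\gg\|dt\theta ab\|^2$. The possible products $ab$ run from $1$ to $D^2$ with successive ratios at most $2$. Hence either $dt|\theta|D^2\leq2$, or some product satisfies $1\leq dt|\theta|ab\leq2$. In both cases $1-|G_j|\gg\min(1,t^2\theta^2D^4)\gg\min(1,\theta^2/y^2)$, which gives \eqref{eq:loss}.
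\end{enumerate}

When $d=2$ we have $G_j=G_{t-1-j}$. So \eqref{eq:loss} shows that, for $|\theta|\geq\delta y$, both products in \eqref{eq:ratio} are $\ll e^{-cs\delta^2}$, even after $16$ factors are removed. If $u\geq1$, then $ys^{3/2}=y^{-1/2}$ and the lemma follows.

If $u<1$, we apply H\"older's inequality to the $16$ removed factors. Since $y^{-1/2}u^{3/2}=ys^{3/2}$ and $u=ys$, it suffices to prove
\begin{equation}\label{eq:mean}
\int_{-\pi}^\pi\int_{-\pi}^\pi|G_j|^{16}\,d\omega\,d\theta\ll u^{3/2}\quad\text{if }d=1,\qquad\int_{-\pi}^\pi|G_j|^{16}\,d\theta\ll u\quad\text{if }d=2.
\end{equation}
Take eight independent copies of $X_j$. Let $P(l,m)$ be the probability that their sum is $l$ and the sum of their squares is $m$. A Hadamard matrix of order $8$ whose first row consists of ones maps the relevant vectors injectively to representations of $8m-l^2$ as a sum of seven squares. There are $O((m+1)^{5/2})$ such representations, and none unless $l^2\leq8m$. By \eqref{eq:gauss},
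$$P(l,m)\ll u^4e^{-um/4}(m+1)^{5/2}\ll u^{3/2}e^{-ul^2/64}\qquad(l^2\leq 8m).$$
By orthogonality, the first integral in \eqref{eq:mean} equals $4\pi^2\sum_{l,m}P(l,m)^2\ll u^{3/2}$. The second is at most $2\pi$ times the largest point probability of the sum of the eight values $Q_j(X_j)$. That sum and $l$ together determine $m$, so the integral is $\ll\sum_lu^{3/2}e^{-ul^2/64}\ll u$.
\end{proof}

\subsection{A uniform asymptotic formula}

For $t$ in the family, $F_t$ has nonnegative coefficients, infinitely many of them nonzero. Hence $-L_t'(y)$ decreases from $\infty$ to $0$. From now on, $y=y(t,n)$ is the unique positive solution of
$$-L_t'(y)=n.$$
If $t\geq s_0$ and $n$ exceeds an absolute constant, then \eqref{eq:cumulants} at the point $1/s_0$ shows that $y<1/s_0$. A second use of \eqref{eq:cumulants} gives $n\asymp s/y$, and therefore
\begin{equation}\label{eq:size}
s\asymp\min(t,\sqrt n),\qquad y\asymp s/n.
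\end{equation}
Let $J$ be the interval $|\theta|\leq ys^{-2/5}$.

\begin{prop}\label{prop:saddle}
If $t$ and $n$ exceed a suitable constant, then the following hold.
\begin{enumerate}
\item[\rm(a)] $\displaystyle a_t(n)=\frac{e^{ny}F_t(y)}{\sqrt{2\pi L_t''(y)}}\left(1+O\left(\frac1{\min(t,\sqrt n)}\right)\right)$.
\item[\rm(b)] If a continuous function $W$ satisfies $W(\theta)=W_0+O(W_1)$ on $J$, then
$$\frac1{2\pi}\int_JW(\theta)F_t(z)e^{nz}\,d\theta=a_t(n)\big(W_0+O(W_1+|W_0|/s)\big).$$
\item[\rm(c)] For $0\leq j\leq k$,
$$\int_{[-\pi,\pi]\setminus J}|F_{t+jd}(z)e^{nz}|\,d\theta\ll a_t(n)\,e^{-cs^{1/5}}\,\frac{F_{t+jd}(y)}{F_t(y)}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the main term in (a), so that $A\asymp ys^{-1/2}e^{ny}F_t(y)$. Put $x=\theta\sqrt{L_t''(y)}$. The interval $J$ becomes $|x|\leq x_0$ with $x_0\asymp s^{1/10}$. By \eqref{eq:cumulants} and Taylor's theorem, on $J$ we have
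$$F_t(z)e^{nz}=F_t(y)e^{ny}e^{-x^2/2}\left(1+ibx^3+O\left(\frac{x^4+x^6}s\right)\right),$$
where $b\ll s^{-1/2}$ does not depend on $x$. The odd term integrates to zero. Hence the integral over $J$ is $2\pi A(1+O(1/s))$, and the integral of the absolute value is $O(A)$. This proves (b) with $A$ in place of $a_t(n)$. Lemma \ref{lem:minor}, applied to $t+jd$ with $\delta=s^{-2/5}$, proves (c) with the same replacement. Since $a_t(n)=\frac1{2\pi}\int_{-\pi}^\pi F_t(z)e^{nz}\,d\theta$, we obtain (a), and then (b) and (c) as stated.
\end{proof}

\subsection{Fixed and infinite $t$}

By \eqref{eq:theta}, $a_t(n)$ counts the representations of $n$ by a quadratic polynomial in $g(t)$ variables with positive definite quadratic part. For $g(t)\leq4$, the standard bound for such polynomials gives $a_t(n)\ll n^{5/4}$. For fixed $t$ with $g(t)\geq5$, the circle method gives an asymptotic formula whose singular series lies between two positive constants. This is done in \cite{Anderson} (see also \cite{LP}) for $c_t$ with $t\geq6$, and in \cite{Alpoge} for $sc_t$ with $t\geq10$. We need only the following consequence.

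\begin{lem}[\cite{Alpoge,Anderson}]\label{lem:fixed}
If $t$ is fixed and $g(t)\geq5$, then $a_t(n)\asymp_tn^{g(t)/2-1}$ for large $n$.
\end{lem}

Let $p(m)$ and $sc(m)$ count all partitions and all self-conjugate partitions of $m$. Put $a(m)=p(m)$ in family I and $a(m)=sc(m)$ in the other two, so that $a_t(m)=a(m)$ for $t>m$. By \cite[Corollaries 1.2 and 1.4]{CHS},
\begin{equation}\label{eq:CHS}
sc(n)=\sum_{j\in\K(n)}p(j),\qquad sc_{2t}(n)=\sum_{j\in\K(n)}c_t(j),
\end{equation}
where $\K(n)$ is the set of integers $j\geq0$ such that $n-4j$ is a triangular number. The Hardy--Ramanujan formula and \eqref{eq:CHS} give $\log a(m)=(\pi/d)\sqrt{2m/3}+O(\log m)$ for $m\geq3$. Therefore,
\begin{equation}\label{eq:growth}
a(m')\ll n^{O(1)}e^{-c(m-m')/\sqrt n}\,a(m)\qquad(m'\leq m,\ 3\leq m\leq n).
\end{equation}
Define $\nabla a(m)=a(m)-a(m-\kappa d)$. The next estimate is classical for $p(m)$.

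\begin{lem}\label{lem:nabla}
For fixed $j\geq0$ and large $m$, the number $\nabla^ja(m)$ is positive and $\nabla^ja(m)\asymp m^{-j/2}a(m)$.
\end{lem}

\begin{proof}
Choose $t>m$ in the family. Then $\nabla^ja(m)$ is the coefficient of $e^{-mz}$ in $(1-e^{-\kappa dz})^jF_t(z)$. We apply Proposition \ref{prop:saddle} with $n=m$, for which $s\asymp1/y\asymp\sqrt m$. The factor $(1-e^{-\kappa dz})^j$ equals $(\kappa dy)^j(1+O(s^{-2/5}))$ on $J$ and is bounded elsewhere. Hence $\nabla^ja(m)\sim(\kappa dy)^ja(m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We divide the values of $t$ into three ranges, using a large constant $U$. All sign changes will lie in the middle range.

\subsection{The range $ty\leq U$}

\begin{prop}\label{prop:small}
Fix $U\geq1$. For all sufficiently large $n$, we have $\Delta^ka_t(n)>0$ whenever $g(t)+k\geq5$ and $ty\leq U$.
\end{prop}

\begin{proof}
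Suppose first that $t$ is large, and put $h=H(dty)$. By Lemma \ref{lem:R}, $h$ is at least a positive constant depending on $U$. For $\theta\in J$ and $t\leq\tau\leq t+kd$, the same lemma and \eqref{eq:R} give
$$\partial_\tau L_\tau(z)=\frac1dH(d\tau z)+O(1/t)=\frac hd+O(s^{-2/5}).$$
Thus $F_{t+jd}(z)=F_t(z)e^{jh}(1+O(s^{-2/5}))$ on $J$ for $0\leq j\leq k$. By Proposition \ref{prop:saddle}(b) and (c), it follows that $a_{t+jd}(n)=a_t(n)e^{jh}(1+O(s^{-2/5}))$. Consequently,
$$\Delta^ka_t(n)=a_t(n)e^{kh}\left((1-e^{-h})^k+O(s^{-2/5})\right).$$
By \eqref{eq:size}, this is positive once $t$ and $n$ exceed a constant depending on $U$ and $k$.

Finitely many $t$ remain. For each of them $g(t+kd)=g(t)+k\geq5$. Lemma \ref{lem:fixed} and the bound preceding it show that $a_{t+jd}(n)=o(a_{t+kd}(n))$ for $j<k$. So $\Delta^ka_t(n)>0$ for large $n$.
\end{proof}

\subsection{The middle range}

Recall that $N=\sqrt{6n}/\pi$, and define
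$$v_0(t)=\frac td\,e^{-t/N}.$$

\begin{prop}\label{prop:middle}
Let $\eta>0$, and let $U$ be sufficiently large in terms of $\eta$ and $k$. Suppose that $n$ is sufficiently large, $ty>U$, and $t\leq\sqrt n\log^2n$. Then $t>N$. If moreover $|v_0(t)-\xi_i|\geq\eta$ for all $i$, then
$$\sgn\Delta^ka_t(n)=\sgn\prod_{i=1}^{k-1}(v_0(t)-\xi_i).$$
\end{prop}

\begin{proof}
In this range $s=1/y\asymp\sqrt n$ and $U<u\ll\log^2n$. Put
$$v=\frac td\,e^{-du},\qquad\mu=\ep e^{-u},\qquad\nu=v+\mu.$$
For $\operatorname{Re}w\geq1$, both $\ell^{(j)}(w)$ and $\beta^{(j)}(w)$ equal $(-1)^je^{-w}+O(e^{-2\operatorname{Re}w})$. Let $\theta\in J$ and $t\leq\tau\leq t+kd$. Then $z=y(1+O(s^{-2/5}))$ and $\tau z=u+O(us^{-2/5})$, where $us^{-2/5}\ll1/u$. Differentiating \eqref{eq:Lambda}, we get
\begin{equation}\label{eq:dLambda}
\partial_\tau^j\Lambda_\tau(z)=(-y)^j\big(d^jv+\mu+O(\nu/u)\big)\qquad(1\leq j\leq k).
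\end{equation}
Since $y\nu\ll ue^{-u}$, the case $j=1$ gives $F_\tau(z)=F_t(z)(1+O(1/u))$.

By Fa\`a di Bruno's formula,
$$\partial_\tau^kF_\tau=F_\tau\sum_{\Pi}\prod_{B\in\Pi}\big(-\partial_\tau^{|B|}\Lambda_\tau\big),$$
where $\Pi$ runs over the set partitions of $\{1,\dots,k\}$. We insert \eqref{eq:dLambda} and factor out $(-y)^k$. The terms involving only $v$ add up to $d^kT_k(-v)$. The partition with one block also contributes $-\mu$. Every other term containing $\mu$ is $O(e^{-u}\nu^{b-1})$ for some $2\leq b\leq k$. Hence
$$\partial_\tau^kF_\tau(z)=F_t(z)(-y)^k\left(d^kT_k(-v)-\mu+O\left(\frac{\nu+\nu^k}u\right)\right).$$
The difference $\Delta^kF_t(z)$ is the integral of this derivative at $\tau=t+x_1+\dots+x_k$ over the cube $[0,d]^k$. Proposition \ref{prop:saddle}(b) and (c) now yield
\begin{equation}\label{eq:key}
\frac{\Delta^ka_t(n)}{(dy)^ka_t(n)}=d^kv\prod_{i=1}^{k-1}(v-\xi_i)+(-1)^{k-1}\mu+O\left(\frac{\nu+\nu^k}u\right).
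\end{equation}
The contribution from outside $J$ has been absorbed in the error, because $e^{-cs^{1/5}}\ll\exp(-cn^{1/10})$ while $y^k\nu/u\geq\exp(-O(\log^2n))$.

Suppose that $|v-\xi_i|\geq\eta/2$ for all $i$. If $v$ is smaller than every $\xi_i$, which is automatic for $k=1$, then the two main terms in \eqref{eq:key} do not cancel. Their sum has absolute value $\gg_\eta\nu+\nu^k$. Otherwise $v\gg1$, the first term alone has this size, and $\mu\leq e^{-U}$. So for large $U$,
\begin{equation}\label{eq:signv}
\sgn\Delta^ka_t(n)=\sgn\prod_{i=1}^{k-1}(v-\xi_i).
\end{equation}

It remains to compare $v$ with $v_0(t)$. By \eqref{eq:R}, the equation defining $y$ is
$$\frac{\pi^2N^2}6=\frac{\pi^2}{6d^2y^2}+t^2\ell'(du)+O(1/y).$$
Thus $(dyN)^2=1+O(y+uyv)$, where $uyv\leq u^2e^{-u}$ is small. It follows that
$$\frac tN=du\big(1+O(y+uyv)\big).$$
In particular, $1<t/N\leq\frac65du$ when $U$ and $n$ are large. If $v\leq n^{1/4}$, then $t/N-du=o(1)$, so $v_0(t)=v(1+o(1))$ uniformly. If $v>n^{1/4}$, then $du\leq(\frac14+o(1))\log n$. Hence $t/N\leq\frac13\log n$ and $v_0(t)\gg n^{1/6}$. In either case, the hypothesis on $v_0(t)$ places $v$ on the same side of each $\xi_i$ as $v_0(t)$, at distance at least $\eta/2$. Now \eqref{eq:signv} applies.
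\end{proof}

\subsection{The range $t>\sqrt n\log^2n$}

Let $b(t)$ be $t$, $t/2$, and $1$ in families I, II, and III, respectively.

\begin{prop}\label{prop:large}
Let $n$ be large, $t>\sqrt n\log^2n$, and $m=n-\kappa t\geq3$. Then
\begin{equation}\label{eq:tail}
(-1)^{k-1}\Delta^ka_t(n)=b(t)\nabla^ka(m)-k(1-\ep)\nabla^{k-1}a(m-\kappa d)+O\big(n^{-k}a(m)\big),
\end{equation}
and the error term vanishes if $m<t$. Moreover, there is a constant $m_0$ such that \eqref{eq:tail} is positive for $m\geq m_0$.
\end{prop}

\begin{proof}
As a power series in $w=e^{-tz}$,
$$e^{-\Lambda_t(z)}=E(w^d)^{t/d}\big(\chi(w)^2E(w^2)\big)^{-\ep/2}=1-b(t)w^\kappa+\sum_{j>\kappa}b_j(t)w^j.$$
This function is bounded on $|w|=1/t$, uniformly in $t$, so $b_j(t)\ll t^j$ uniformly in $j$. For $t'\in\{t,t+d,\dots,t+kd\}$, we have
$$a_{t'}(n)=a(n)-b(t')a(n-\kappa t')+\sum_{i\geq1}b_{\kappa+i}(t')\,a\big(n-(\kappa+i)t'\big).$$
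The last sum vanishes if $m<t$. In general, \eqref{eq:growth} bounds it by
$$n^{O(1)}a(m)\sum_{i\geq1}(2n)^ie^{-ci\log^2n}\ll n^{-k}a(m).$$
Since $b(t+d)-b(t)=1-\ep$, the product rule for differences gives \eqref{eq:tail}.

For large $m$, Lemma \ref{lem:nabla} shows that the first term of \eqref{eq:tail} is $\gg b(t)m^{-k/2}a(m)$, which dominates the error. The second term is $\ll m^{-(k-1)/2}a(m)$. It is present only when $\ep=0$, and then $b(t)\geq\frac12\sqrt m\log^2n$. So the first term dominates it as well.
\end{proof}

\subsection{Counting the sign changes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eta>0$ so small that the intervals $[\xi_i-2\eta,\xi_i+2\eta]$ are disjoint and lie at distance at least $\eta$ from all zeros of $T_{k+1}(-x)$. Choose $U$ so that Proposition \ref{prop:middle} holds for both $k$ and $k+1$, and let $n$ be large.

On $[N,\infty)$, the function $v_0$ decreases from $N/(de)$ to $0$, and $v_0(t+d)/v_0(t)=1+O(1/N)$. Let $I_i$ be the set of $t\geq N$ in the family with $|v_0(t)-\xi_i|\leq2\eta$. Then $I_1,\dots,I_{k-1}$ are disjoint blocks of consecutive members of the family, in increasing order. Their elements satisfy $t\asymp\sqrt n\log n$. By \eqref{eq:size}, the condition $ty\leq U$ forces $t\ll U\sqrt n$. So the blocks lie in the middle range, to the right of the first range and to the left of the third.

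Outside the blocks, Propositions \ref{prop:small}, \ref{prop:middle}, and \ref{prop:large} show that $\Delta^ka_t(n)$ has sign $(-1)^j$, where $j$ is the number of blocks to the left of $t$. Proposition \ref{prop:middle} also gives the sign $(-1)^{i-1}$ at the first element of $I_i$ and the sign $(-1)^i$ at the last.

Applied with $k+1$ in place of $k$, the same proposition shows that $\Delta^{k+1}a_t(n)$ has a constant nonzero sign on $I_i$. Hence $\Delta^ka_t(n)$ is strictly monotone on $I_i$. Let $\tau_i$ be the zero of its piecewise linear interpolation on this block. This proves the formula for the sign.

Since $\eta$ can be taken arbitrarily small, $v_0(\tau_i)\to\xi_i$. With $x=\tau_i/N>1$, this says that $x=\log N+\log x-\log(d\xi_i)+o(1)$. It follows that $\log x=\log\log N+o(1)$, which gives the formula for $\tau_i$.
\end{proof}

\section{The conjectures of Hanusa and Nath}\label{sec:HN}

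We begin by listing the largest elements of the set $\K(n)$ in \eqref{eq:CHS}. Write $n=4K+r$ with $0\leq r\leq3$. In decreasing order, and with negative entries omitted, $\K(n)$ starts as follows:
\begin{equation}\label{eq:list}
\begin{array}{ll}
r=0:&K,\ K-7,\ K-9,\ K-30,\ \dots\\
r=1:&K,\ K-5,\ K-11,\ K-26,\ \dots\\
r=2:&K-1,\ K-2,\ K-16,\ K-19,\ \dots\\
r=3:&K,\ K-3,\ K-13,\ K-22,\ \dots
\end{array}
\end{equation}

\subsection{Odd monotonicity and unimodality}

Theorem \ref{thm:main} omits the values $m=n-\kappa t<m_0$. For those we use the following elementary facts; the inequality in (a) for $m\geq19$ also appears in \cite{HN}.

\begin{lem}\label{lem:edge}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $sc(m)-sc(m-2)$ is positive for $m=17$ and $m\geq19$, and is zero for $m=18$.
\item[\rm(b)] $p(m)-2p(m-1)+p(m-2)$ is positive for $m\geq8$, and is zero for $m=7$.
\item[\rm(c)] $sc(m)-2sc(m-4)+sc(m-8)$ is positive for $m\geq21$, and is zero for $m=20$.
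\end{enumerate}
\end{lem}

\begin{proof}
(a) The number $sc(m)$ counts partitions into distinct odd parts. Adding $2$ to the largest part shows that, for $m\geq3$, the difference counts those whose two largest parts differ by $2$. For $m=17$ and $m\geq19$ there is such a partition whose remaining parts are $\emptyset$, $(1)$, $(5,1)$, or $(3)$, according to $m$ modulo $4$. Also, $sc(16)=sc(18)=5$.

(b) Denote the expression by $e(m)$. The number $p(m)-p(m-1)$ counts partitions with no part $1$. Adding $1$ to the largest part shows that, for $m\geq3$, $e(m)$ counts those in which the largest part is repeated. Appending parts $2$ to $(2,2)$, $(3,3)$, $(3,3,3)$, and $(4,4,3)$ gives $e(m)\geq2$ for $m\geq10$. The values $e(0),\dots,e(9)$ are $1,-1,1,0,1,0,2,0,3,1$.

(c) By \eqref{eq:CHS}, the expression equals $\sum_{j\in\K(m)}e(j)$. The only negative term that can occur is $e(1)=-1$, so the sum is positive if $\max\K(m)\geq10$. The remaining cases have $m\leq42$, and are read off from \eqref{eq:list} and the ten values above.
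\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:odd} and \ref{cor:blocks}]
Theorem \ref{thm:main} with $k=1$ in family III covers $9\leq t\leq n-m_0$. For $17\leq m=n-t<m_0$ and large $n$, equation \eqref{eq:tail} reads
$$sc_{t+2}(n)-sc_t(n)=sc(m)-sc(m-2).$$
Lemma \ref{lem:edge}(a) then completes the proof of Corollary \ref{cor:odd}.

For an odd prime $p$, each pair of distinct conjugate $p$-cores of $n$ gives one block of defect zero of $A_n$, and each self-conjugate $p$-core gives two (see \cite[Section 1.3]{HN}). So the number of these blocks is $(c_p(n)+3sc_p(n))/2$. The first summand is nondecreasing in $p$ by Tyler's theorem, and the second is strictly increasing by Corollary \ref{cor:odd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unimodal}]
Take $k=2$ in Theorem \ref{thm:main}, so that $\xi_1=1$. The condition $g(t)\geq3$ gives the lower limits $4$, $6$, and $7$. This proves (c) and gives the position of the peak.

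In families I and II, let $m=n-\kappa t$ be bounded and $n$ large. Then \eqref{eq:tail} reads
$$\Delta^2a_t(n)=-b(t)\nabla^2a(m)+2\nabla a(m-\kappa d),$$
and $b(t)\to\infty$. By Lemma \ref{lem:edge}, this is negative for $m\geq8$ in family I and for $m\geq21$ in family II. So the decrease continues up to the limits stated in (a) and (b).

At $m=7$ in family I the right side is $2(p(6)-p(5))=8$. At $m=20$ in family II, which occurs when $4\mid n$, it is $2(sc(16)-sc(12))=4$. Hence the sequences rise again at $t=n-6$ and $t=(n-16)/2$, respectively.
\end{proof}

\subsection{Even monotonicity}

We use the strict form of Tyler's theorem, which is stated in the remark following it in the introduction of \cite{Tyler}.

\begin{thm}[\cite{Tyler}]\label{thm:tyler}
If $4\leq t<j-1$, then $c_{t+1}(j)>c_t(j)$, except that $c_6(10)=c_5(10)=12$.
\end{thm}

This fails for $t=3$, as $c_3(16)=3$ and $c_4(16)=2$. We therefore compare $sc_6$ and $sc_8$ by another method. Alpoge \cite{Alpoge} did so for large $n$, and here we need an explicit range.

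Let $\sigma(M)$ and $\sigma_0(M)$ be the sum and the number of divisors of $M$. Let $\sum A(M)q^M$ and $\sum B(M)q^M$ be the weight $2$ newforms of the elliptic curves $Y^2=X^3-X$ and $Y^2=X^3+X^2+X+1$, whose conductors are $32$ and $128$.

\begin{lem}\label{lem:eight}
If $M=8n+21$, then $64\,sc_8(n)=\sigma(M)-A(M)+4B(M)$.
\end{lem}

\begin{proof}
By \eqref{eq:sc},
$$\sum_{n\geq0}sc_8(n)q^{8n+21}=q^{21}\frac{E(q^{16})^2E(q^{128})^4}{E(q^8)E(q^{32})}.$$
This eta quotient transforms with weight $2$ and trivial character under $\Gamma_0(128)$, by \cite[Theorem 1.64]{Ono}. Its coefficients grow polynomially, so it is holomorphic at the cusps and belongs to $M_2(\Gamma_0(128))$.

The series $\sum_{M\text{ odd}}(\sigma(M)-A(M)+4B(M))q^M$ lies in the same space. Since $8^2\mid128$, so do its twists by the four characters modulo $8$, all of which are real \cite[Theorem 7.4]{Iwaniec}. Hence so does its restriction to $M\equiv5\pmod8$. The Sturm bound for this space is $32$, so it suffices to compare four coefficients. Counting points on the two curves gives
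$$\begin{array}{c|rrrr}
M&5&13&21&29\\ \hline
\sigma(M)&6&14&32&30\\
A(M)&-2&6&0&-10\\
B(M)&-2&-2&8&6
\end{array}$$
Thus $\sigma-A+4B$ takes the values $0,0,64,64$, as required.
\end{proof}

\begin{prop}\label{prop:six}
For every $n\geq20$, we have $sc_8(n)>sc_6(n)$.
\end{prop}

\begin{proof}
Hanusa and Nath checked this for $20\leq n\leq10000$ \cite[Section 3.2]{HN}. Let $n>10000$, so that $M=8n+21>16^4$.

The multiplicative function $\sigma_0(M)M^{3/4}/\sigma(M)$ is less than $1$ at every power of a prime $p\geq13$. Its maximum over odd $M$ is attained at $3^2\cdot5\cdot7\cdot11$ and is less than $3/2$. Hasse's bound gives $|A(M)|,|B(M)|\leq\sigma_0(M)\sqrt M$. By Lemma \ref{lem:eight},
$$64\,sc_8(n)\geq\sigma(M)\big(1-7.5M^{-1/4}\big)\geq M-7.5M^{3/4}>8M^{3/4}.$$

For $sc_6$ we use the formula $c_3(j)=\sum_{b\mid3j+1}\left(\frac b3\right)$ of \cite{GO}. The local factor of this sum at $p^a$ is $a+1$ if $p\equiv1\pmod3$, and is $0$ or $1$ otherwise. The ratio $(a+1)/p^{a/4}$ can exceed $1$ for such a prime $p\equiv1\pmod3$ only if $p$ is $7$ or $13$, and it is then largest at $a=1$. For $j\in\K(n)$ we have $3j+1\leq3M/32$, and so
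$$c_3(j)\leq\frac4{91^{1/4}}(3j+1)^{1/4}\leq0.72M^{1/4}.$$
As $i$ runs over each of the blocks $\{0,1,2,3\},\{4,5,6,7\},\dots$, the triangular number $i(i+1)/2$ takes every residue modulo $4$ once. Also, $i(i+1)/2\leq n$ implies $i<\sqrt M/2$. Hence $|\K(n)|\leq\sqrt M/8+1$, and \eqref{eq:CHS} gives
$$64\,sc_6(n)\leq0.72M^{1/4}\big(8\sqrt M+64\big)<6M^{3/4}.$$
Comparing the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
By Proposition \ref{prop:six}, we may assume that $t\geq4$. Put $\delta(j)=c_{t+1}(j)-c_t(j)$. By \eqref{eq:CHS},
\begin{equation}\label{eq:sum}
sc_{2t+2}(n)-sc_{2t}(n)=\sum_{j\in\K(n)}\delta(j).
\end{equation}
From \eqref{eq:c}, we have $\delta(j)=0$ for $j<t$, and
\begin{equation}\label{eq:delta}
\delta(t+i)=t\,p(i)-(t+1)p(i-1)\qquad(0\leq i<t).
\end{equation}
In particular, $\delta(t)=t$ and $\delta(t+1)=-1$. By Theorem \ref{thm:tyler}, $\delta(j)\geq1$ for $j\geq t+2$, except that $\delta(10)=0$ when $t=5$.

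Let $j_1>j_2>\cdots$ be the elements of $\K(n)$. In \eqref{eq:list} we have $K\geq t+2$, so $j_1\geq t+1$. We distinguish cases according to the position of $t+1$, which gives the only negative term.

\begin{enumerate}
\item[]\textbf{Case 1)} Suppose that $t+1\notin\K(n)$. Then \eqref{eq:sum} is positive unless $t=5$ and $j_1=10$. In that situation $n$ is $40$, $41$, $43$, or $46$, and $j_2$ is $3$, $5$, $7$, or $9$, respectively. In the last three cases $\delta(j_2)>0$. For $n=40$ we have $\K(n)=\{10,3,1\}$, and $sc_{10}(40)=sc_{12}(40)=12+3+1$.

\item[]\textbf{Case 2)} Suppose that $j_1=t+1$. Then $r=2$ and $j_2=t$, so \eqref{eq:sum} equals $t-1$.

\item[]\textbf{Case 3)} Suppose that $j_2=t+1$. By \eqref{eq:list}, $j_1=t+i$ with $i\in\{2,4,6,8\}$. For $t>i$, equation \eqref{eq:delta} shows that $\delta(j_1)$ is $t-1$, $2t-3$, $4t-7$, or $7t-15$, respectively. For $t=4,\dots,i$, expanding \eqref{eq:c} gives the values
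$$3\quad(i=4),\qquad10,\ 8,\ 8\quad(i=6),\qquad5,\ 14,\ 23,\ 20,\ 21\quad(i=8).$$
So $\delta(j_1)\geq2$, and \eqref{eq:sum} is positive.

\item[]\textbf{Case 4)} Suppose that $j_i=t+1$ for some $i\geq3$. By \eqref{eq:list}, neither $j_1-j_i$ nor $j_2-j_i$ equals $4$. Hence neither $(t,j_1)$ nor $(t,j_2)$ is the exceptional pair $(5,10)$. Thus $\delta(j_1)\geq1$ and $\delta(j_2)\geq1$, and \eqref{eq:sum} is at least $1$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
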